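\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ham}{\operatorname{Ham}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The density property without shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

{\renewcommand{\thefootnote}{}\footnotetext{2020
\textit{Mathematics Subject Classification.} Primary: 32M17, 32M25.
Secondary: 32Q28, 32E30.}}

\begin{abstract}
The known proofs of the density property start from shears, that is, from complete vector fields multiplied by their first integrals. We show that the density property can hold when there are no shears at all. Every non-cyclic subgroup of $\Q$ acts freely and properly discontinuously on $\C^2$ in such a way that the quotient is a Stein surface with the density property and the volume density property, on which no non-zero complete holomorphic vector field has a non-constant meromorphic first integral. The Hamiltonian automorphisms of this surface approximate all Hamiltonian flows and act $k$-transitively for all $k$, yet their group contains no non-trivial holomorphic one-parameter subgroup.
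\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Anders\'en-Lempert theory and shears}

All vector fields in this paper are holomorphic. A vector field is complete if its flow is defined for all complex time. The work of Anders\'en and Lempert \cite{AL} and of Forstneri\v c and Rosay \cite{FR} on the automorphisms of $\C^n$ led Varolin \cite{V1} to the following notion.

\begin{definition}
A Lie algebra $\mathfrak g$ of vector fields on a complex manifold $X$ has the density property if its complete elements generate a Lie subalgebra which is dense in $\mathfrak g$ for the compact-open topology. We say that $X$ has the \emph{density property} if this holds for the algebra of all vector fields, and the \emph{volume density property} if it holds for the fields preserving a given holomorphic volume form $\omega$.
\end{definition}

The density property of $\mathfrak g$ implies that the local flows of its elements are limits of automorphisms; see \cite{FK} for the many applications. To verify it one needs a large supply of complete fields, and these come from first integrals. If $\xi$ is complete and $\xi(f)=0$, then the \emph{shear} $f\xi$ is complete. So is the \emph{overshear} $f\xi$, where $\xi(f)$ is a first integral of $\xi$ \cite{V2}.

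This is the mechanism of \cite{AL}, of the criteria of Kaliman and Kutzschebauch \cite{KK}, and of their extension \cite{AFHKS}. In dimension two it was used by Donzelli for the Danilov-Gizatullin surfaces \cite{Do}, and then for further Gizatullin surfaces in \cite{AKP, An}. To our knowledge, every Stein manifold known to have the density property carries non-zero complete fields with non-constant first integrals.

For algebraic surfaces there is a structural reason for this. Building on Brunella \cite{Br} and on Guillot and Rebelo \cite{GR}, Kaliman, Kutzschebauch and Leuenberger \cite{KKL} proved that a normal affine surface on which the flows of the complete algebraic fields have an open orbit is fibred by copies of $\C$ or $\C^*$, and they classified such surfaces. One would like to know whether the density property of a Stein manifold always comes from shears, and in particular whether Stein surfaces with the density property can be classified through complete fields tangent to a fibration. We show that the answer is negative.

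\subsection*{Quotients of $\C^2$ by subgroups of $\Q$}

\begin{theorem}\label{main}
Let $\Gamma$ be a non-cyclic subgroup of $\Q$. There is a free and properly discontinuous action of $\Gamma$ on $\C^2$ by volume preserving holomorphic automorphisms, whose quotient $X=\C^2/\Gamma$ has the following properties.
\begin{enumerate}
\item $X$ is a Stein surface with the density property and the volume density property.
\item No non-zero complete vector field on $X$ has a non-constant meromorphic first integral.
\end{enumerate}
\end{theorem}

Thus the only complete multiples of a non-zero complete field on $X$ are its constant multiples (Corollary \ref{noshears}). Since $\pi_1(X)=\Gamma$, we obtain continuum many such surfaces, no two of them homotopy equivalent. We also obtain the full list of abelian groups that act freely and properly discontinuously on $\C^2$ with Stein quotient (Corollary \ref{abelian}).

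On a surface a volume form $\omega$ is symplectic. The Hamiltonian field $W_H$ of a holomorphic function $H$ is defined by $\iota_{W_H}\omega=dH$. The density property of the algebra of these fields is the \emph{Hamiltonian density property}; Huang and Kutzschebauch \cite{HK} recently proved it, together with the symplectic one, for the cotangent bundles of all holomorphically flexible Stein manifolds. Our surfaces separate the two properties. They also show that the approximation of flows by automorphisms does not imply the density property of a Lie algebra of vector fields, or even that the algebra contains a non-zero complete field.

On the surface $X$ we have $\omega=d\lambda$ for a holomorphic $1$-form $\lambda$. Let $\Ham(X)$ be the group of automorphisms $g$ that act trivially on $H^1(X,\C)$ and for which $g^*\lambda-\lambda$ is exact.

\begin{theorem}\label{ham}
The surface $X$ of Theorem \ref{main} can be chosen so that, in addition, the following hold.
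\begin{enumerate}
\item If the flow of a Hamiltonian field, started on a compact set $K\subset X$, exists for times in $[0,1]$, then its time-one map is a uniform limit on $K$ of elements of $\Ham(X)$.
\item $\Ham(X)$ acts $k$-transitively on $X$ for all $k$.
\item There is no non-zero complete Hamiltonian field on $X$, and $\Ham(X)$ contains no non-trivial holomorphic one-parameter subgroup.
\end{enumerate}
\end{theorem}

Donzelli \cite{Do} pointed out that it is not understood how density properties behave under quotients and coverings. By Theorem \ref{ham}, the Hamiltonian density property, which $\C^2$ has, does not descend to Stein quotients. We do not settle that question for the density property itself. Nor do we know whether a surface with properties (1) and (2) of Theorem \ref{main} can have finite topological type.

\subsection*{Sketch of the proof of Theorem \ref{main}}

We present $X$ as an increasing union of compact pieces of $\C^*\times\C$, each winding several times around the next one (Proposition \ref{quotient}). The field tangent to the factor $\C$ survives in the union as a complete field $V$. Every piece is holomorphically convex in the next copy of $\C^*\times\C$, so a composition of shears of one copy can be imitated by a composition of shears of the next one (Lemma \ref{transfer}). If the pieces grow fast enough, these imitations converge, and they give enough automorphisms of $X$ to approximate all local flows (Theorem \ref{approx}). The images of $V$ under these automorphisms generate a dense Lie algebra (Proposition \ref{dp}). Finally, we prove that a complete field with a first integral on a quotient $\C^2/\Gamma$ forces $\Gamma$ to be finitely generated (Theorem \ref{fg}).

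Increasing unions have been combined with Anders\'en-Lempert theory before, to construct long $\C^2$'s \cite{Wo, BF}. Our action is modelled on the non-linearizable torsion groups of plane polynomial automorphisms found by Wright \cite{Wr}, and the inductive choice of parameters is in the spirit of Anosov and Katok \cite{AK}. The space of orbits used in Section \ref{integrals} comes from the work of Nishino \cite{Ni} and Suzuki \cite{Su}; we prove what we need of it.

\section{Construction of $X$ as a quotient of $\C^2$}

After rescaling we can assume that $1\in\Gamma$. Then
\[
\Gamma=\bigcup_{j\geq 0}\Gamma_j,\qquad \Gamma_j=\tfrac{1}{N_j}\Z,\qquad N_0=1,\quad N_{j+1}=n_jN_j,
\]
for a sequence of integers $n_j\geq 2$.

Let $Y=\C^*_z\times\C_w$, with the volume form $\omega=\frac{dz}{z}\wedge dw$. It is exhausted by the $\cO(Y)$-convex compact sets
\[
L(r)=\{e^{-r}\leq |z|\leq e^r,\ |w|\leq r\}.
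\]
For an integer $n\geq 2$ and a real number $M>0$, the map
\[
\sigma_{n,M}\colon Y\to Y,\qquad \sigma_{n,M}(z,w)=\Big(z^n,\ \frac{w+Mz}{n}\Big)
\]
is an unramified covering of degree $n$, and $\sigma_{n,M}^*\omega=\omega$.

\begin{lemma}\label{runge}
Fix $r$ and $n$. For all sufficiently large $M$, the map $\sigma=\sigma_{n,M}$ is injective near $L(r)$, and $\sigma(K)$ is $\cO(Y)$-convex for every $\cO(Y)$-convex compact set $K\subset L(r)$.

\begin{proof}
Consider the functions $u=nw/M$ and $q=u^n/z$ on $Y$. On the open set $P=\{|q-1|<1\}$ put $s=uq^{-1/n}$, using the principal branch. Then $s^n=z$, so the map
\[
\tau=(s,\ nw-Ms)\colon P\to Y
\]
satisfies $\sigma\circ\tau=\mathrm{id}$. On the other hand,
\[
u\circ\sigma=z\Big(1+\frac{w}{Mz}\Big),\qquad q\circ\sigma=\Big(1+\frac{w}{Mz}\Big)^n .
\]
For large $M$ we therefore have $|q\circ\sigma-1|\leq 1/2$ and $s\circ\sigma=z$ on $L(r+1)$. Hence $\tau\circ\sigma=\mathrm{id}$ there, which gives the injectivity.

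Let $C$ be the $\cO(Y)$-hull of $\sigma(K)$. Since $q\in\cO(Y)$, we have $C\subset P$. For $f\in\cO(Y)$, the Oka-Weil theorem shows that $f\circ\tau$ is a uniform limit on $C$ of functions in $\cO(Y)$. Consequently
\[
\max_C|f\circ\tau|=\max_{\sigma(K)}|f\circ\tau|=\max_K|f| .
\]
Thus $\tau(C)\subset K$, and $C=\sigma(\tau(C))\subset\sigma(K)$.
\end{proof}
\end{lemma}

Given positive numbers $r_j$ and $M_j$ for $j\geq 0$, put $L_j=L(r_j)$ and $\sigma_j=\sigma_{n_j,M_j}$, and let $\Omega_j$ be the interior of $L_j$. Define universal coverings $\pi_j\colon\C^2\to Y$ by $\pi_0(\zeta,t)=(e^\zeta,t)$ and $\pi_{j+1}=\sigma_j\circ\pi_j$. Explicitly,
\[
\pi_j(\zeta,t)=\Big(e^{N_j\zeta},\ \frac1{N_j}\Big(t+\sum_{k<j}N_kM_ke^{N_k\zeta}\Big)\Big).
\]
We let $\gamma\in\Gamma$ act on $\C^2$ by
\begin{equation}\label{action}
\gamma.(\zeta,t)=\Big(\zeta+2\pi i\gamma,\ t+\sum_{k\geq 0}N_kM_k\big(1-e^{2\pi iN_k\gamma}\big)e^{N_k\zeta}\Big).
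\end{equation}
If $\gamma\in\Gamma_j$, only the terms with $k<j$ can be non-zero, and $\Gamma_j$ acts as the group of deck transformations of $\pi_j$. So (\ref{action}) defines a free action of $\Gamma$. It preserves the form $d\zeta\wedge dt=\pi_j^*\omega$ and the field $\partial/\partial t$.

\begin{definition}\label{admissible}
The sequence $(r_j,M_j)$ is \emph{admissible} if, for every $j$:
\begin{enumerate}
\item[(a)] $\Omega_j$ contains the image under $\pi_j$ of the closed ball of radius $j$ about the origin and, if $j\geq 1$, the set $\sigma_{j-1}(L_{j-1})$;
\item[(b)] $\sigma_j$ satisfies the conclusion of Lemma \ref{runge} with $r=r_j$.
\end{enumerate}
\end{definition}

These conditions hold if $r_0,M_0,r_1,M_1,\dots$ are chosen in this order, each sufficiently large.

\begin{proposition}\label{quotient}
For an admissible sequence the action (\ref{action}) is properly discontinuous. The quotient $X=\C^2/\Gamma$ is the increasing union of the domains $\Omega_j$, where $\Omega_j$ is embedded in $\Omega_{j+1}$ by $\sigma_j$. It is a Stein surface, and every $\Omega_j$ is Runge in $X$.

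\begin{proof}
By (a), the open sets $U_j=\pi_j^{-1}(\Omega_j)$ increase and cover $\C^2$. Suppose that $p$ and $\gamma.p$ both lie in $U_j$, and choose $k>j$ with $\gamma\in\Gamma_k$. Then $\pi_k(p)=\pi_k(\gamma.p)$. The map $\sigma_{k-1}\circ\dots\circ\sigma_j$ is injective on $L_j$, so $\pi_j(p)=\pi_j(\gamma.p)$. As the action is free, $\gamma\in\Gamma_j$. Therefore the action is properly discontinuous, and $X$ is the union of the open sets $U_j/\Gamma_j=\Omega_j$.

By (b), $\sigma_j(\Omega_j)$ is exhausted by $\cO(Y)$-convex compact sets, so it is Runge in $\Omega_{j+1}$. An increasing union of Stein domains, each Runge in the next, is Stein, and each of the domains is Runge in it \cite{St}.
\end{proof}
\end{proposition}

From now on we regard $L_0\subset L_1\subset\cdots$ as compact subsets of $X$. We call the inclusion of a neighbourhood of $L_j$ into $Y$ the \emph{$j$-th chart}. By (b), every $L_k$ with $k\leq j$ is $\cO(Y)$-convex in the $j$-th chart.

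The form $d\zeta\wedge dt$ descends to a volume form on $X$, which equals $\omega$ in every chart and which we also denote by $\omega$. The field $\partial/\partial t$ descends to a complete, volume preserving field $V$ on $X$, and
\begin{equation}\label{V}
V=\frac{1}{N_j}\frac{\partial}{\partial w}\quad\text{in the $j$-th chart.}
\end{equation}
Since $X$ is the union of the $\Omega_j$, we have $H_1(X,\Z)=\Gamma$ and $H_2(X,\Z)=0$. Hence $H^2(X,\C)=0$, and $H^1(X,\C)$ is spanned by the class of $\iota_V\omega=-d\zeta$.

\section{Density property of $X$}

We make use of the basic approximation principle of the theory (\cite{V1}; \cite[Section 4.8]{F}).

\begin{proposition}\label{principle}
Let $\mathcal C$ be a set of complete fields on a complex manifold, and let $W$ be a field in the closure of the Lie algebra generated by $\mathcal C$. Suppose that the flow of $W$, started on a compact set $K$, exists for times in $[0,1]$. Then its time-one map is a uniform limit on $K$ of compositions of flow maps of elements of $\mathcal C$.
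\end{proposition}

The next lemma is well known; we recall the computation.

\begin{lemma}\label{Y}
The surface $Y$ has the density property and the Hamiltonian density property.

\begin{proof}
Let $k\in\Z$ and $l\geq 0$. The Hamiltonian fields of $z^k$ and of $w^l$ are complete, and the Poisson bracket of $z^k$ and $w^{l+1}$ is $\pm k(l+1)z^kw^l$. So these functions generate all Laurent polynomials, which proves the second claim.

Put $A_{k,l}=z^{k+1}w^l\,\partial/\partial z$ and $B_{k,l}=z^kw^l\,\partial/\partial w$. The fields $A_{0,l}$, $B_{k,0}$ and $B_{k,1}$ are complete. The first claim follows from
\begin{align*}
A_{k,l}&=[B_{k,0},A_{0,l+1}]-[B_{k,1},A_{0,l}],\\
B_{k,l}&=[A_{k-1,l},B_{1,0}]+lA_{k,l-1}.\qedhere
\end{align*}
\end{proof}
\end{lemma}

Let $G$ be the group generated by the flows of the complete fields on $Y$, and let $G_0\subset G$ be the subgroup generated by the flows of the complete Hamiltonian fields.

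\begin{lemma}\label{transfer}
Let $g\in G$ and let $K\subset Y$ be compact. For all sufficiently large $r$, the sets $K$, $g(K)$ and $g^{-1}(K)$ lie in the interior of $L(r)$, and the following holds. If $\sigma=\sigma_{n,M}$ satisfies the conclusion of Lemma \ref{runge} for this $r$, then there is a sequence $h_\nu\in G$ with
\[
h_\nu\circ\sigma\to\sigma\circ g,\qquad h_\nu^{-1}\circ\sigma\to\sigma\circ g^{-1}
\]
uniformly on $K$. If $g\in G_0$, we can take $h_\nu\in G_0$.

\begin{proof}
Let $K'$ be a compact neighbourhood of $K\cup g^{-1}(K)$. Write $g$ as the composition of the time-one maps of complete fields $\xi_1,\dots,\xi_m$, which we take Hamiltonian if $g\in G_0$. Take $r$ so large that the interior of $L(r)$ contains all the paths that start in $K'$ and follow $\xi_1,\dots,\xi_m$ in turn, each for unit time.

The fields $\sigma_*\xi_i$ are holomorphic near the $\cO(Y)$-convex set $\sigma(L(r))$. By the Oka-Weil theorem they are limits, on the interior of this set, of fields defined on all of $Y$. If $\xi_i$ is Hamiltonian, then so is $\sigma_*\xi_i$, because $\sigma$ preserves $\omega$; in that case we approximate its Hamiltonian function.

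Flows depend continuously on the field. So Lemma \ref{Y} and Proposition \ref{principle} give $h_\nu$ in $G$, respectively in $G_0$, that converge to $\sigma\circ g\circ\sigma^{-1}$ uniformly on $\sigma(K')$. This limit is injective, and $\sigma(K')$ is a neighbourhood of $\sigma(g^{-1}(K))$. Hence $h_\nu^{-1}$ converges to $\sigma\circ g^{-1}\circ\sigma^{-1}$ uniformly on $\sigma(K)$.
\end{proof}
\end{lemma}

\begin{theorem}\label{approx}
There is an admissible sequence for which $X$ has the following property. Let $W$ be a vector field on $X$ whose flow, started on a compact set $K$, exists for times in $[0,1]$. Then the time-one map of $W$ is a uniform limit on $K$ of automorphisms of $X$. If $W$ is Hamiltonian, these automorphisms can be chosen to preserve $\omega$.

\begin{proof}
Fix a distance on $Y$. Fix a countable set $\mathcal W$ of vector fields on $Y$ which is dense, and which contains a dense subset of the Hamiltonian fields. Fix also a countable family $\mathcal K$ of compact subsets of $Y$ that contains arbitrarily small neighbourhoods of every compact set.

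A \emph{task of level $k$} is a pair $(W,K)\in\mathcal W\times\mathcal K$ such that the flow of $W$, started on $K$, stays in $\Omega_k$ for times in $[0,1]$. We enumerate these tasks as soon as $r_k$ has been chosen. A map \emph{solves the task with precision $\varepsilon$} if it sends $K$ into $\Omega_k$ and its distance on $K$ from the time-one map of $W$ is less than $\varepsilon$. Here $K$, $W$ and the distance all refer to the $k$-th chart.

\emph{The induction.} We choose $r_j$, $M_j$ and finite families $S_j$ of elements of $G$, regarded as acting in the $j$-th chart. Every member of $S_j$ will have a \emph{successor} in $S_{j+1}$. We start with $S_0=\emptyset$, any $r_0$ satisfying (a), and any $M_0$ satisfying (b).

Let $j\geq 1$, and suppose that $r_k$ and $M_k$ have been chosen for $k<j$, as well as the successors of the members of $S_{j-1}$. The sets $L_k$ with $k<j$ are then already embedded in the $j$-th copy of $Y$, as $\cO(Y)$-convex sets. We proceed in three steps.

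(i) Let $k<j$, and let $(W,K)$ be one of the first $j$ tasks of level $k$. In the $j$-th copy of $Y$ the field $W$ is holomorphic near $L_k$. By the Oka-Weil theorem, Lemma \ref{Y} and Proposition \ref{principle}, some $g\in G$ solves the task with precision $1/j$. If $W$ is Hamiltonian we take $g\in G_0$. We call these elements \emph{new}. The family $S_j$ consists of the new elements and of the successors of the members of $S_{j-1}$.

(ii) Choose $r_j$ so large that (a) holds and that Lemma \ref{transfer} applies, with $K=L_{j-1}$, to every $g\in S_j$. In particular $g$ and $g^{-1}$ define holomorphic maps from a neighbourhood of $L_{j-1}$ into $\Omega_j$. Then choose $M_j$ so that (b) holds.

(iii) By Lemma \ref{transfer}, every $g\in S_j$ has a successor $g'\in G$ such that $g'$ and $g'^{-1}$, acting in the $(j+1)$-st chart, are as close as we wish to $g$ and $g^{-1}$ on $L_{j-1}$. We take $g'\in G_0$ if $g\in G_0$.

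It remains to say how close. Let $g_m,g_{m+1},\dots,g_j=g$ be the chain of successors leading to $g$, where $g_m\in S_m$ is new. We choose $g_{j+1}=g'$ so that it still solves the task of $g_m$ with precision $1/m$, and so that for $m\leq k\leq j$
\begin{equation}\label{close}
g_{j+1}^{\pm1}(L_{k-1})\subset\Omega_k,\qquad
\operatorname{dist}\big(g_{j+1}^{\pm1},\,g_j^{\pm1}\big)<2^{-j}\ \text{ on }L_{k-1},
\end{equation}
the distance being taken in the $k$-th chart. These are finitely many open conditions on the restrictions of $g_{j+1}^{\pm1}$ to $L_{j-1}$. By (ii) and by induction they hold with $g_j$ in place of $g_{j+1}$, so they can be met. This completes the induction.

\emph{The limit.} Consider an infinite chain $g_m,g_{m+1},\dots$ of successors. By (\ref{close}), for every $k\geq m$ the maps $g_j$ and $g_j^{-1}$ converge uniformly on $L_{k-1}$ to maps with values in $L_k$. The limits are holomorphic maps $g_\infty,h_\infty\colon X\to X$.

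For $j>k$ the identities $g_j^{-1}\circ g_j=g_j\circ g_j^{-1}=\mathrm{id}$ hold on $L_{k-1}$. They pass to the limit, because the convergence is uniform on $L_k$. So $g_\infty$ is an automorphism of $X$, with inverse $h_\infty$. It preserves $\omega$ if $g_m\in G_0$. On the compact set of its task, it is within $1/m$ of the time-one map.

Every task is treated at all sufficiently late stages $m$. Hence the time-one map of every task is a uniform limit of automorphisms of $X$, which preserve $\omega$ if the field is Hamiltonian.

Finally, let $W$ and $K$ be as in the statement. Choose $k$ so that the trajectories issuing from $K$ stay in $\Omega_k$, and enlarge $K$ slightly to a member of $\mathcal K$ with the same property. Since $L_k$ is $\cO(Y)$-convex, $W$ is a limit on $\Omega_k$ of fields $W_\nu\in\mathcal W$, which can be taken Hamiltonian if $W$ is. For large $\nu$ the pair $(W_\nu,K)$ is a task of level $k$, and the theorem follows.
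\end{proof}
\end{theorem}

For the rest of the paper $X$ is the surface given by Theorem \ref{approx}.

\begin{lemma}\label{image}
The space $V(\cO(X))$ is dense in $\cO(X)$.

\begin{proof}
The domain $\Omega_j$ is the product of an annulus and a disc. By (\ref{V}), integration in $w$ shows that $V\colon\cO(\Omega_j)\to\cO(\Omega_j)$ is surjective. Now use that $\Omega_j$ is Runge in $X$.
\end{proof}
\end{lemma}

\begin{proposition}\label{dp}
The surface $X$ has the density property, and $(X,\omega)$ has the volume density property.

\begin{proof}
Let $\mathfrak L$ be the closure of the Lie algebra generated by the complete fields on $X$. It contains $V$ and is invariant under all automorphisms. Let $\xi\in\mathfrak L$, and let $W$ be any vector field, with local flow $\psi_s$. On a given compact set and for small $s$, Theorem \ref{approx} shows that $\psi_s^*\xi$ is a uniform limit of fields $g^*\xi$, with $g$ an automorphism. Since
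\begin{equation}\label{bracket}
[W,\xi]=\lim_{s\to 0}\frac{\psi_s^*\xi-\xi}{s},
\end{equation}
we conclude that $\mathfrak L$ is an ideal in the Lie algebra of all vector fields.

For $h\in\cO(X)$ we thus have $V(h)V=[V,hV]\in\mathfrak L$. By Lemma \ref{image}, $fV\in\mathfrak L$ for all $f\in\cO(X)$. For every field $W$ it follows that
\[
V(f)W=[V,fW]-[fV,W]-W(f)V\in\mathfrak L .
\]
By Lemma \ref{image} again we can let $V(f)$ tend to $1$. Hence $W\in\mathfrak L$.

Now let $\mathfrak L_\omega$ be the closure of the Lie algebra generated by the complete volume preserving fields. It contains $V$ and is invariant under the automorphisms that preserve $\omega$. By (\ref{bracket}) and the Hamiltonian case of Theorem \ref{approx}, it contains
\begin{equation}\label{VH}
[V,W_H]=W_{V(H)}
\end{equation}
for every $H\in\cO(X)$. By Lemma \ref{image} it contains all Hamiltonian fields. Since the class of $\iota_V\omega$ spans $H^1(X,\C)$, every volume preserving field is the sum of a Hamiltonian field and a constant multiple of $V$.
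\end{proof}
\end{proposition}

\section{First integrals of complete vector fields}\label{integrals}

In this section $\Gamma$ is at first an arbitrary group.

\begin{theorem}\label{fg}
Let a group $\Gamma$ act freely and properly discontinuously on $\C^2$ by holomorphic automorphisms. If a non-zero complete field on $\C^2/\Gamma$ has a non-constant meromorphic first integral, then $\Gamma$ is finitely generated.
\end{theorem}

We lift the field and the first integral to $\C^2$. This gives a complete field $\xi\neq 0$, with flow $\phi_t$, and a non-constant meromorphic function $f$ with $\xi(f)=0$. Both are $\Gamma$-invariant.

Let $Z\subset\C^2$ be the proper analytic subset formed by the zeros of $\xi$, the points of indeterminacy of $f$, and the critical points of $f$ as a map to $\PP^1$. Its complement $U$ is connected, and it is invariant under the flow and under $\Gamma$. The orbits of $\xi$ in $U$ are the connected components of the fibres of $f|_U$.

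A \emph{section} over a disc $D\subset\PP^1$ is a holomorphic map $p\colon D\to U$ with $f\circ p=\mathrm{id}$. For two sections $p,q$ over $D$ we put
\[
E(p,q)=\{c\in D:\ p(c)\text{ and }q(c)\text{ lie on the same orbit}\}.
\]

\begin{lemma}\label{dense}
The set $E(p,q)$ is open, and it is either empty or dense in $D$.

\begin{proof}
The set
\[
\Sigma=\{(c,t)\in D\times\C:\ \phi_t(p(c))=q(c)\}
\]
is closed. Near each of its points it is the graph of a holomorphic function $t(c)$, because the fibres of $f$ near a point of $U$ are pieces of orbits. So its projection $E(p,q)$ is open, and $(D\times\C)\setminus\Sigma$ is pseudoconvex.

We can assume that $p\neq q$. Then $D'=\{c: p(c)\neq q(c)\}$ is connected and dense in $D$. For $c\in D'$ let $d(c)\in(0,\infty]$ be the distance from $0$ to the fibre of $\Sigma$ over $c$. By pseudoconvexity, $-\log d$ is subharmonic on $D'$ or identically $-\infty$. It equals $-\infty$ exactly outside $E(p,q)$. If $E(p,q)$ is not dense, this happens on an open set, hence on all of $D'$, and then $E(p,q)$ is empty.
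\end{proof}
\end{lemma}

\begin{lemma}\label{leaves}
There are a connected Riemann surface $R$, a discrete set $\Delta\subset Z$, and holomorphic maps $F\colon\C^2\setminus\Delta\to R$ and $\rho\colon R\to\PP^1$ with $f=\rho\circ F$, such that:
\begin{enumerate}
\item two sections over a disc satisfy $F\circ p=F\circ q$ if and only if $E(p,q)$ is dense;
\item $\Gamma$ acts on $R$ by automorphisms preserving $\rho$, and $F|_U$ is equivariant.
\end{enumerate}

\begin{proof}
Call $x,x'\in U$ equivalent if $f(x)=f(x')$ and $E(p,q)$ is dense for sections $p$ through $x$ and $q$ through $x'$, defined over a small disc about $f(x)$. By Lemma \ref{dense} this does not depend on the sections or on the disc, it is an equivalence relation, and points on one orbit are equivalent.

Let $F\colon U\to R_0$ be the quotient map, and let $\rho$ be induced by $f$. By Lemma \ref{dense}, two sections over a disc have either equal or disjoint images in $R_0$. So these images are the charts of a Hausdorff Riemann surface, on which $\rho$ is locally biholomorphic. It is connected because $U$ is, and it satisfies (1) and (2).

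Let $R$ be obtained from $R_0$ by adding its algebraic branch points, unramified ones included. That is, whenever a component of the preimage under $\rho$ of a punctured disc is a finite covering of that disc, we fill in its puncture, unless it is already filled in $R_0$. The map $\rho$ and the action of $\Gamma$ extend to $R$.

It remains to extend $F$. Outside a discrete set $\Delta$, every point of $Z$ is the centre of a bidisc with coordinates $(s,s')$ in which, for a suitable local coordinate on $\PP^1$, one of the following holds:
\[
f=s\ \text{ and }\ Z=\{s'=0\},\qquad\text{or}\qquad f=s^m\ \text{ and }\ Z=\{s=0\}.
\]
In both cases the level sets of $s$ in the complement of $Z$ are connected, so $F$ depends only on $s$. In the first case $F$ therefore extends across $Z$. In the second case $F$ is a map from a punctured disc to $R_0$ with $\rho\circ F=s^m$. Its image is open and closed in the preimage under $\rho$ of a punctured disc, and it is a finite covering of that disc. So $F$ extends as a map to $R$.
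\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fg}]
Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $R$. We show that $\Gamma/\Gamma'$ and $\Gamma'$ are finitely generated.

A general complex line avoids $\Delta$, and $F$ is not constant on it. Hence $R$ is compact, or it is $\C$ or $\C^*$. The group $\Gamma/\Gamma'$ acts faithfully on $R$ and preserves the non-constant meromorphic function $\rho$. If $R$ is compact, this group is finite.

If $R=\C$, it is a group of affine maps, and its translations form a discrete subgroup $T$. If $T\neq0$, the linear parts preserve $T$ and so form a finite group. If $T=0$, the group is abelian and fixes a point, and its order is at most the local degree of $\rho$ at that point. In both cases it is finitely generated. The case $R=\C^*$ reduces to the case $R=\C$ by passing to the universal covering.

Now let $p$ be a section over a disc $D$. For every $\gamma\in\Gamma'$ the set $E(p,\gamma\circ p)$ is open and dense in $D$, by Lemmas \ref{dense} and \ref{leaves}. The group $\Gamma'$ is countable, so by Baire's theorem there is a point $x=p(c)$ whose $\Gamma'$-orbit lies on its $\xi$-orbit.

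Since $\Gamma'$ commutes with the flow, the set
\[
A=\{t\in\C:\ \phi_t(x)\in\Gamma'.x\}
\]
is a subgroup of $\C$. It is discrete, because $\Gamma'.x$ is discrete and $\xi(x)\neq0$. As the action is free, the relation $\phi_t(x)=\gamma.x$ defines a surjective homomorphism $A\to\Gamma'$. Hence $\Gamma'$ is finitely generated.
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{main}}

We return to the surface $X$ of Theorem \ref{approx}. Statement (1) is given by Propositions \ref{quotient} and \ref{dp}. A non-cyclic subgroup of $\Q$ is not finitely generated, so (2) follows from Theorem \ref{fg}. \qed

\begin{corollary}\label{noshears}
Let $\xi\neq0$ be a complete field on $X$ and let $f\in\cO(X)$. If $f\xi$ is complete, then $f$ is constant. Moreover, every holomorphic $\C^*$-action on $X$ is trivial.

\begin{proof}
Pulled back along an orbit $t\mapsto\phi_t(x)$ with $\xi(x)\neq0$, the field $f\xi$ becomes a complete field on $\C$, hence an affine one. So $\xi^2(f)=0$, and $\xi(f)$ is a constant $c$ by Theorem \ref{main}. If $c\neq0$, the flow identifies $X$ with $\{f=0\}\times\C$, and the functions on the first factor are first integrals. Hence $c=0$, and $f$ is constant.

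Given a $\C^*$-action, the weight vectors span a dense subspace of $\cO(X)$. So two of them, $f_1$ and $f_2$, of weights $a$ and $b$, satisfy $df_1\wedge df_2\not\equiv0$. Then $f_1$ if $a=0$, or $f_1^b/f_2^a$ if $a\neq0$, is a non-constant first integral of the generator. The generator is therefore zero.
\end{proof}
\end{corollary}

\begin{corollary}\label{abelian}
An abelian group acts holomorphically, freely and properly discontinuously on $\C^2$ with Stein quotient if and only if it is isomorphic to $\Z^2$ or to a subgroup of $\Q$.

\begin{proof}
The quotients $\C^2$, $\C^*\times\C$, $(\C^*)^2$ and those of Theorem \ref{main} realize all these groups.

Conversely, a Stein quotient $\C^2/\Gamma$ is aspherical and has the homotopy type of a two-dimensional complex. So $\Gamma$ is torsion free, $H_3(\Gamma)=\Lambda^3\Gamma$ vanishes, and $H_2(\Gamma)=\Lambda^2\Gamma$ is free. Thus the rank of $\Gamma$ is at most two, and if it is at most one then $\Gamma$ embeds in $\Q$. If the rank is two, then $\Lambda^2\Gamma\cong\Z$. A fixed subgroup $\Z^2\subset\Gamma$ then has bounded index in the finitely generated subgroups that contain it, and so $\Gamma\cong\Z^2$.
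\end{proof}
\end{corollary}

\subsection*{Proof of Theorem \ref{ham}}

Since $X$ is Stein and $H^2(X,\C)=0$, the form $\omega$ has a holomorphic primitive $\lambda$. Let $\mathcal G$ be the group of automorphisms that preserve $\omega$ and act trivially on $H^1(X,\C)$. The map $g\mapsto[g^*\lambda-\lambda]$ is a homomorphism $\mathcal G\to H^1(X,\C)$ with kernel $\Ham(X)$. So $\Ham(X)$ contains all commutators of $\mathcal G$.

The flow $\theta_t$ of $V$ lies in $\mathcal G$. Hence, for $g\in\mathcal G$ and $c\in\C$,
\begin{equation}\label{comm}
t\mapsto g^{-1}\circ\theta_{ct}\circ g\circ\theta_{-ct}
\end{equation}
is a holomorphic family in $\Ham(X)$. It starts at the identity, with velocity $c(g^*V-V)$.

Every Hamiltonian field is a limit of such velocities. Indeed, by Lemma \ref{image} it is enough to treat the fields (\ref{VH}), and for these we use (\ref{bracket}) with $\xi=V$, together with Theorem \ref{approx}. The automorphisms that occur preserve $\omega$, and they can be taken so close to the identity on $L_0$ that they fix the class of the loop $\{|z|=1,\ w=0\}$. This class spans $H_1(X,\C)$, so they belong to $\mathcal G$.

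The fields $c\,g^*V$ and $-cV$ are complete. By the Lie-Trotter formula \cite[Section 4.8]{F}, the local flow of their sum is a limit of powers of the maps (\ref{comm}). This proves (1).

Given $k$ distinct points of $X$, the values of a Hamiltonian field at these points can be prescribed arbitrarily, because $X$ is Stein. So finitely many of the velocities above span the tangent space of $X^k$ at the given $k$-tuple. Composing the corresponding families (\ref{comm}), we see that every orbit of $\Ham(X)$ in the space of $k$-tuples of distinct points is open. This space is connected, which proves (2).

If $W_H$ is complete and non-zero, then $H$ is a non-constant first integral of it, contrary to Theorem \ref{main}. Finally, let $\xi$ generate a holomorphic one-parameter subgroup of $\Ham(X)$. Then $L_\xi\lambda=\iota_\xi\omega+d(\lambda(\xi))$ has no periods. So $\xi$ is a complete Hamiltonian field, and $\xi=0$. This proves (3). \qed

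\end{document}
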